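\documentclass[12pt, reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\balp}{{\boldsymbol\alpha}}
\newcommand{\bbet}{{\boldsymbol\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\rd}{\,\mathrm d}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[A short proof of the twisted dichotomy]{A short proof of the twisted Khintchine dichotomy for matrix transformations of tori}
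\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure with polynomial Fourier decay, and let $(A_n)$ be a suitably separated sequence of integral matrices. Chow and Zhou proved that, for $\mu$-almost all $\balp$, the lim sup of a sequence of boxes centred at the points $A_n\balp \bmod 1$ has zero or full Lebesgue measure according as the sum of the volumes converges or diverges. They required the side lengths to be monotonic and doubling. We derive their theorem from Parseval's identity in about a page. The proof needs no regularity assumptions, and allows arbitrary Borel sets in place of boxes. We also give a short, self-contained proof of their Jarn\'ik-type theorem, and extend it to such measures $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

The multiples of an irrational number $\alpha$ are dense modulo one. To quantify this, one chooses a function $\psi\colon\bN\to(0,\frac12)$ and asks whether
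\begin{equation}\label{basic}
\|n\alpha-\beta\|<\psi(n)
\end{equation}
has infinitely many solutions $n\in\bN$, where $\|\cdot\|$ is the distance to $\bZ$. In \emph{twisted Diophantine approximation}, one holds $\alpha$ fixed and measures the set of $\beta$ for which the answer is positive.

\subsection{Twisted Diophantine approximation}

If $\sum\psi(n)$ converges then this set is null. If the series diverges, then \eqref{basic} has infinitely many solutions for almost all pairs $(\alpha,\beta)$. Cassels \cite[Chapter VII, Theorem II]{Cas57} proves this by computing the variance of the number of solutions over both variables. Kurzweil \cite{Kur55} showed that the badly approximable numbers are precisely those $\alpha$ for which the set has full measure for every non-increasing $\psi$ with divergent sum. See \cite{KN26} for recent work on the problem with $\alpha$ fixed.

Kristensen and Persson \cite{KP} replaced $n\alpha$ by $a_n\alpha$, for a sequence of integers $a_n$, and sampled $\alpha$ from a measure $\mu$ with $\widehat\mu(t)=O(|t|^{-s})$. Assuming that $|a_n-a_m|\gg|n-m|^{1/s+\eps}$ and that $\psi(n)=n^{-\tau}$ with $\tau<1$, they found that the set of $\beta$ almost surely has positive measure. Hauke and Ram\'irez \cite{HR} improved this to full measure. For Lebesgue-typical $\alpha$, they treated all increasing sequences and all $\psi$, and obtained a Hausdorff measure statement as well.

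\subsection{Matrix transformations of tori}

We identify $\bT^d=\bR^d/\bZ^d$ with $[0,1)^d$, and denote its Lebesgue measure by $\cL^d$. Throughout, $\mu$ is a Borel probability measure on $[0,1)^d$, and $\cA=(A_n)_{n\in\bN}$ is a sequence of integral $d\times d$ matrices. Given a sequence $\cR=(R_n)_{n\in\bN}$ of Borel subsets of $\bT^d$, put
\[
\cT_\balp(\cA,\cR)=\{\bbet\in\bT^d\colon A_n\balp-\bbet\in R_n\text{ for infinitely many }n\in\bN\}.
\]
For $\br=(r_1,\ldots,r_d)\colon\bN\to(0,\frac12)^d$, we write $\cT_\balp(\cA,\br)$ for this set when the targets are the boxes
\begin{equation}\label{boxes}
R_n=\{\bx\in\bT^d\colon\|x_j\|\le r_j(n)\text{ for }1\le j\le d\}.
\end{equation}
We call $\br$ \emph{doubling} if each $r_j$ is non-increasing and $r_j(n)\ll r_j(2n)$. Finally, let $\sigma(A)=\min\{|A\bx|_2\colon|\bx|_2=1\}$ be the least singular value of $A$. The main theorem of Chow and Zhou is as follows.

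\begin{thm}[{\cite[Theorem 4]{CZ}}]\label{CZ}
Suppose that there are $c,s,\eps>0$ for which
\begin{equation}\label{sep}
\sigma(A_n-A_m)\ge c|n-m|^{1/s}(\log_+|n-m|)^{1/s+\eps}\qquad(m\ne n)
\end{equation}
and
\begin{equation}\label{decay}
\widehat\mu(\bt)=O(|\bt|_\infty^{-s})\qquad(|\bt|_\infty\to\infty).
\end{equation}
If $\br$ is doubling then, for $\mu$-almost all $\balp$, the set $\cT_\balp(\cA,\br)$ has Lebesgue measure $0$ or $1$ according as $\sum_n r_1(n)\cdots r_d(n)$ converges or diverges.
\end{thm}

The only earlier proof that we know of is the one in \cite{CZ}, which develops the method of \cite{KP,HR}. First, monotonicity and pointwise bounds for the Fourier coefficients of a box are used to estimate the average overlap of two boxes, up to a constant factor. Next, for almost every $\balp$, one selects a sequence of times at which the overlaps are not much larger than average. The Chung--Erd\H os inequality then gives positive measure. To reach full measure, the argument is localised to open sets, using the almost sure equidistribution of $(A_n\balp)$, the doubling condition, and a density lemma from \cite{BDV06}.

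\subsection{Results}

Our purpose is to replace all of these steps by a single mean square estimate. This yields a stronger statement.

\begin{thm}\label{t1}
Assume \eqref{sep} and \eqref{decay}, and let $\cR=(R_n)_{n\in\bN}$ be any sequence of Borel subsets of $\bT^d$. Then $\mu$-almost every $\balp$ satisfies
\[
\cL^d\big(\cT_\balp(\cA,\cR)\big)=
\begin{cases}
0,&\text{if }\sum_{n=1}^\infty\cL^d(R_n)<\infty,\\[1mm]
1,&\text{if }\sum_{n=1}^\infty\cL^d(R_n)=\infty.
\end{cases}
\]
\end{thm}

The box \eqref{boxes} has measure $2^dr_1(n)\cdots r_d(n)$, so Theorem \ref{CZ} is a special case, and it holds for every $\br$, monotonic or not. As in Theorem \ref{CZ}, the exceptional set of $\balp$ may depend on the targets.

The proof is contained in \S\ref{S1}. It uses only Parseval's identity, the Fubini--Tonelli theorem and the convergence Borel--Cantelli lemma. We subtract the mean from the counting function before making any estimate. No constant is then lost in the main term, and full measure comes out directly. We also sum over the times $m,n$ before summing over frequencies. The Fourier coefficients of a target then enter only through their $\ell^2$ norm, which depends on its measure and not on its shape.

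The plan of taking a variance over the pair $(\balp,\bbet)$ is that of Cassels. For $\mu=\cL^d$, the proofs in \cite{HR,CZ} also work on the product space, where a Fourier expansion shows that the relevant events are pairwise independent. For other measures independence can fail, and we replace it by the elementary inequality known as Schur's test, applied at each frequency. A related frequency-by-frequency average occurs in the energy estimate for lacunary sequences in \cite{KP}.

The hypotheses \eqref{sep} and \eqref{decay} serve only to ensure that
\begin{equation}\label{Lambda}
\Lambda:=\sup_{\bk\in\bZ^d\setminus\{\bzero\}}\ \sup_{n\in\bN}\ \sum_{m=1}^\infty\big|\widehat\mu\big((A_n-A_m)^T\bk\big)\big|<\infty.
\end{equation}
The same proof therefore covers the other Lebesgue measure dichotomies in \cite{CZ}.

\begin{thm}\label{t2}
The conclusion of Theorem \ref{t1} holds whenever $\Lambda<\infty$. In particular, it holds in each of the following situations.
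\begin{enumerate}
\item[(a)] We have $\mu=\cL^d$, and $\det(A_n-A_m)\ne0$ for $m\ne n$.
\item[(b)] For some $s>1$ we have $\widehat\mu(\bt)=O((\log|\bt|_\infty)^{-s})$ as $|\bt|_\infty\to\infty$, and for some $K>1$ we have $\sigma(A_{n+1}A_n^{-1})\ge K$ for all $n\ge0$. Here $A_0$ is the identity matrix.
\end{enumerate}
\end{thm}

Case (a) is \cite[Theorem 8]{CZ}. Case (b) improves \cite[Corollary 7]{CZ}, which requires $s>d+1$ and rests on a shrinking target theorem of Tan and Zhou.

Our last result concerns Hausdorff measures, which are defined in \S\ref{Haus}. In case (a) it is \cite[Theorem 11]{CZ}.

\begin{thm}\label{t3}
Assume \eqref{Lambda}, and let $\br\colon\bN\to(0,\frac12)^d$ satisfy $|\br(n)|_\infty\to0$. Let $f$ be a dimension function such that, for some $\ell\in\{0,\ldots,d-1\}$, the ratio $f(\rho)/\rho^\ell$ is non-decreasing and $f(\rho)/\rho^{\ell+1}$ is non-increasing. Put
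\[
s_n=\min_{1\le i\le d}\ f(r_i(n))\prod_{j\colon r_j(n)\ge r_i(n)}\frac{r_j(n)}{r_i(n)}.
\]
Then $\mu$-almost every $\balp$ satisfies
\[
\cH^f\big(\cT_\balp(\cA,\br)\big)=
\begin{cases}
0,&\text{if }\sum_{n=1}^\infty s_n<\infty,\\[1mm]
\cH^f([0,1)^d),&\text{if }\sum_{n=1}^\infty s_n=\infty.
\end{cases}
\]
\end{thm}

Here we follow Chow and Zhou in applying the Lebesgue theory to thickened boxes. Where they invoke a mass transference principle, we prove what is needed from the Baire category theorem and Lebesgue differentiation.

\subsection{Open problems}

Since our argument averages over $\balp$, it does not address the problem, raised in \cite{CZ}, of replacing `almost all $\balp$' by a Diophantine condition. We also do not know how far \eqref{Lambda} can be relaxed for boxes with monotonic side lengths.

\subsection*{Notation}

We write $e(x)=\exp(2\pi ix)$ and $\log_+x=\max\{1,\log x\}$. The Euclidean and supremum norms are $|\cdot|_2$ and $|\cdot|_\infty$. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$, which may depend on $d,\mu,\cA,\br$ and $f$, but not on indices or frequencies. The open cube $\{\by\in\bT^d\colon\max_j\|y_j-x_j\|<\rho\}$ is denoted by $Q(\bx,\rho)$.

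\section{Preliminaries}

\subsection{Fourier analysis}

For $\bt\in\bR^d$, $\bk\in\bZ^d$ and $g\in L^2(\bT^d)$, our conventions are
\[
\widehat\mu(\bt)=\int e(-\langle\bt,\bx\rangle)\rd\mu(\bx),\qquad
\widehat g(\bk)=\int_{\bT^d}g(\bx)e(-\langle\bk,\bx\rangle)\rd\bx.
\]
Note that $|\widehat\mu(-\bt)|=|\widehat\mu(\bt)|\le1$. Parseval's identity reads
\[
\int_{\bT^d}|g(\bx)|^2\rd\bx=\sum_{\bk\in\bZ^d}|\widehat g(\bk)|^2.
\]

\subsection{Hausdorff measure and differentiation}\label{Haus}

This subsection is needed only for Theorem \ref{t3}. By a \emph{dimension function} we mean a continuous, non-decreasing $f\colon(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. The Hausdorff $f$-measure of $E\subseteq[0,1)^d$ is
\[
\cH^f(E)=\lim_{\eta\to0^+}\inf\sum_if(\rho_i),
\]
where the infimum runs over countable covers of $E$ by balls of diameters $\rho_i\le\eta$.

We shall use two standard forms of Lebesgue's differentiation theorem \cite[Chapter 7]{Rud87}. First, if $F$ is measurable, then almost every $\bx\in F$ is a \emph{density point} of $F$, meaning that $\cL^d(Q(\bx,\rho)\setminus F)=o(\rho^d)$ as $\rho\to0$. Second, if $\omega$ is a finite Borel measure that is singular with respect to $\cL^d$, then $\omega(Q(\bx,\rho))=o(\rho^d)$ as $\rho\to0$, for $\cL^d$-almost every $\bx$.

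\section{Proof of Theorem \ref{t1}}\label{S1}

Write $v_n=\cL^d(R_n)$.

\subsection{Convergence part}

For every $\balp$, the set $\cT_\balp(\cA,\cR)$ is the lim sup of the sets $A_n\balp-R_n$, which have measure $v_n$. If $\sum v_n<\infty$ then it is null, by the Borel--Cantelli lemma.

\subsection{Divergence part}

We first check \eqref{Lambda}. A square matrix and its transpose have the same singular values, so
\begin{equation}\label{freq}
|(A_n-A_m)^T\bk|_\infty\ge d^{-1/2}\sigma(A_n-A_m)\qquad(\bk\in\bZ^d\setminus\{\bzero\}).
\end{equation}
As $|\widehat\mu|\le1$, the bound \eqref{decay} is valid for all $\bt\ne\bzero$. Hence \eqref{sep} gives
\[
\Lambda\ll1+\sum_{h=1}^\infty\frac1{h(\log_+h)^{1+s\eps}}<\infty.
\]

Now suppose that $\sum v_n=\infty$. The function $g_n=\bone_{R_n}-v_n$ on $\bT^d$ satisfies
\[
\widehat g_n(\bzero)=0,\qquad\sum_{\bk}|\widehat g_n(\bk)|^2=v_n-v_n^2\le v_n.
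\]
Given $M\le N$, let $m$ and $n$ range over $\{M,\ldots,N\}$, and put
\[
V=\sum_nv_n,\qquad S(\balp,\bbet)=\sum_ng_n(A_n\balp-\bbet).
\]
For each fixed $\balp$, the Fourier coefficient of $S(\balp,\cdot)$ at $-\bk$ is equal to $\sum_n\widehat g_n(\bk)e(\langle\bk,A_n\balp\rangle)$. Apply Parseval's identity in $\bbet$ and then integrate in $\balp$, to obtain
\begin{align*}
\iint S(\balp,\bbet)^2\rd\bbet\rd\mu(\balp)
&=\sum_{\bk\ne\bzero}\int\Big|\sum_n\widehat g_n(\bk)e(\langle\bk,A_n\balp\rangle)\Big|^2\rd\mu(\balp)\\
&=\sum_{\bk\ne\bzero}\sum_{m,n}\widehat g_m(\bk)\,\overline{\widehat g_n(\bk)}\ \widehat\mu\big((A_n-A_m)^T\bk\big)\\
&\le\sum_{\bk\ne\bzero}\sum_n|\widehat g_n(\bk)|^2\sum_m\big|\widehat\mu\big((A_n-A_m)^T\bk\big)\big|\\
&\le\Lambda V.
\end{align*}
In the third line we used $|ab|\le\frac12(|a|^2+|b|^2)$, together with the symmetry of $|\widehat\mu((A_n-A_m)^T\bk)|$ in $m$ and $n$.

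Let $Z_M$ be the Borel set of pairs $(\balp,\bbet)$ such that $A_n\balp-\bbet\notin R_n$ for all $n\ge M$. On $Z_M$ we have $S=-V$, so
\[
V^2\,(\mu\otimes\cL^d)(Z_M)\le\Lambda V.
\]
As $N\to\infty$ we have $V\to\infty$, and therefore $Z_M$ is null. Thus
\[
\{(\balp,\bbet)\colon\bbet\notin\cT_\balp(\cA,\cR)\}=\bigcup_{M=1}^\infty Z_M
\]
is null. By Fubini's theorem, $\cL^d(\cT_\balp(\cA,\cR))=1$ for $\mu$-almost every $\balp$. This proves Theorem \ref{t1}, and with it Theorem \ref{CZ}. \qed

\section{Proof of Theorem \ref{t2}}

In \S\ref{S1}, the conditions \eqref{sep} and \eqref{decay} were used only to show that $\Lambda<\infty$. It remains to check this in the two cases listed.

In case (a), if $m\ne n$ and $\bk\in\bZ^d\setminus\{\bzero\}$, then $(A_n-A_m)^T\bk$ is a non-zero integer vector, at which $\widehat\mu$ vanishes. Hence $\Lambda=1$.

In case (b), we have $|A_{n+1}\bx|_2\ge K|A_n\bx|_2$ for all $\bx\in\bR^d$ and $n\ge0$. For $m<n$, it follows that
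\[
|(A_n-A_m)\bx|_2\ge(1-K^{-1})|A_n\bx|_2\ge(1-K^{-1})K^n|\bx|_2.
\]
Thus $\sigma(A_n-A_m)\gg K^{\max\{m,n\}}\ge K^m$ whenever $m\ne n$. By \eqref{freq}, each term with $m\ne n$ in \eqref{Lambda} is $O(m^{-s})$, and so $\Lambda\ll1+\sum_mm^{-s}<\infty$. \qed

\section{Proof of Theorem \ref{t3}}

For $\rho>0$, put
\[
P_n(\rho)=\prod_{j=1}^d\max\{r_j(n),\rho\}.
\]
By definition, $s_n$ is the least value of $f(\rho)P_n(\rho)/\rho^d$ at the points $r_1(n),\ldots,r_d(n)$. These points divide $(0,\infty)$ into intervals. On each of them, this continuous function is a constant multiple of $f(\rho)/\rho^h$ for an integer $h\in[0,d]$. It is therefore monotonic there: non-decreasing if $h\le\ell$, and non-increasing if $h\ge\ell+1$. Since $h=d$ on the first interval and $h=0$ on the last,
\begin{equation}\label{min}
s_n=\min_{\rho>0}\frac{f(\rho)P_n(\rho)}{\rho^d}.
\end{equation}

\subsection{Convergence part}

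With $R_n$ as in \eqref{boxes}, the box $A_n\balp-R_n$ can be covered by $O(P_n(\rho)/\rho^d)$ balls of diameter $\rho$. Choose $\rho=r_i(n)$ to attain the minimum in \eqref{min}, so that the sum of $f$ over the diameters is $O(s_n)$. For every $N$, the balls chosen for $n\ge N$ cover $\cT_\balp(\cA,\br)$, and their diameters tend to zero uniformly as $N\to\infty$. If $\sum s_n<\infty$ then, for every $\balp$,
\[
\cH^f\big(\cT_\balp(\cA,\br)\big)\ll\lim_{N\to\infty}\sum_{n\ge N}s_n=0.
\]

\subsection{Divergence part}

The next lemma is a version of the mass transference principle of Beresnevich and Velani \cite{BV06}, in the form for open sets developed in \cite{KR,Zho21,EB,He}. We claim no novelty for the principle itself. Like that of Eriksson-Bique \cite{EB}, the proof below works with covers and completeness, rather than with a measure on a Cantor set.

\begin{lemma}\label{transfer}
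Let $f$ be a dimension function with $f(\rho)/\rho^d\to\infty$ as $\rho\to0$. For $n\in\bN$, let $U_n\subseteq\bT^d$ be open, and let $\nu_n$ be an absolutely continuous measure on $\bT^d$ with $\nu_n(\bT^d\setminus U_n)=0$. Let $\eta_n>0$ tend to zero. Assume that
\begin{enumerate}
\item[(i)] $\nu_n(Q(\by,\rho))\le f(\rho)$ for all $n\in\bN$, $\by\in\bT^d$ and $\rho>0$;
\item[(ii)] $\limsup_{n\to\infty}\eta_n^{-d}\nu_n(Q(\bx,\eta_n))>0$ for $\cL^d$-almost every $\bx$.
\end{enumerate}
Then $\cH^f(\limsup U_n)=\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then $\limsup U_n$ has arbitrarily fine covers by balls, of diameters $\rho_i$ say, for which $\sum f(\rho_i)$ is uniformly bounded. Since $\rho^d=o(f(\rho))$, enlarging the balls of a sufficiently fine cover gives a cover by open cubes $Q_i=Q(\by_i,\rho_i)$ such that
\[
\sum_if(\rho_i)<\infty,\qquad\sum_i(2\rho_i)^d<1.
\]
The compact set $F=\bT^d\setminus\bigcup_iQ_i$ has positive measure. Let $X\subseteq F$ be the support of $\cL^d|_F$. Then $X$ is compact and non-empty, $\cL^d(F\setminus X)=0$, and every non-empty relatively open subset of $X$ has positive measure.

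As $X$ is disjoint from $\limsup U_n$, it is the union over $N$ of the closed sets $X\setminus\bigcup_{n\ge N}U_n$. By the Baire category theorem, one of these has non-empty interior relative to $X$. So there exist $N$ and an open set $W$ such that $W\cap X$ has positive measure and is disjoint from $U_n$ for all $n\ge N$. Since $\nu_n$ is carried by $U_n$ and is absolutely continuous,
\begin{equation}\label{miss}
\nu_n(W\cap F)=0\qquad(n\ge N).
\end{equation}

The atomic measure $\omega=\sum_if(\rho_i)\delta_{\by_i}$ is finite and singular. By \S\ref{Haus}, we can choose a density point $\bx$ of $F$ which lies in $W\cap X$, satisfies the inequality in (ii), and has $\omega(Q(\bx,\rho))=o(\rho^d)$.

Let $n$ be large, so that $Q(\bx,\eta_n)\subseteq W$. If $Q_i$ meets $Q(\bx,\eta_n)$ then $\rho_i<\eta_n$. Indeed, otherwise $Q_i\cap Q(\bx,2\eta_n)$ would contain a cube of side $\eta_n$. This cube is disjoint from $F$, which is impossible for large $n$ because $\bx$ is a density point. Hence every such $Q_i$ has its centre in $Q(\bx,2\eta_n)$. By \eqref{miss}, these $Q_i$ cover $\nu_n$-almost all of $Q(\bx,\eta_n)$, and so (i) gives
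\[
\nu_n(Q(\bx,\eta_n))\le\sum_{i\colon\by_i\in Q(\bx,2\eta_n)}f(\rho_i)=\omega(Q(\bx,2\eta_n))=o(\eta_n^d).
\]
This contradicts the choice of $\bx$.
\end{proof}

Now assume that $\sum s_n=\infty$. The ratio $f(\rho)/\rho^d$ is non-increasing. If it is bounded, then taking $\rho=\min_jr_j(n)$ in \eqref{min} shows that $s_n\ll r_1(n)\cdots r_d(n)$. By Theorem \ref{t2}, for $\mu$-almost every $\balp$ the complement of $\cT_\balp(\cA,\br)$ is Lebesgue null. It is then $\cH^f$-null, since $f(\rho)\ll\rho^d$, and we are done.

We may therefore suppose that $f(\rho)/\rho^d\to\infty$ as $\rho\to0$. Multiplying $f$ by a constant, we may also suppose that $f(\rho)\ge\rho^d$ for $\rho\le1$. Then $s_n\ge P_n(r_i(n))$ for some $i$. As $P_n$ is continuous and unbounded, there exists $b_n>0$ such that
\[
P_n(b_n)=s_n.
\]
Moreover, $b_n\to0$, because $b_n^d\le s_n\le f(|\br(n)|_\infty)$. The thickened boxes
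\[
R_n^*=\{\bx\in\bT^d\colon\|x_j\|<\max\{r_j(n),b_n\}\text{ for }1\le j\le d\}
\]
do not depend on $\balp$, and have measure $2^ds_n$ for large $n$. By Theorem \ref{t2}, the set $\cT_\balp(\cA,(R_n^*))$ has full Lebesgue measure for $\mu$-almost every $\balp$. Fix such an $\balp$.

Let $U_n\subseteq\bT^d$ be the open box with centre $A_n\balp$ and side lengths $2r_j(n)$. We apply Lemma \ref{transfer} with
\[
\nu_n=s_n\frac{\cL^d|_{U_n}}{\cL^d(U_n)},\qquad\eta_n=2b_n.
\]
Condition (i) follows from \eqref{min}, since
\[
\nu_n(Q(\by,\rho))\le s_n\prod_{j=1}^d\frac{\min\{r_j(n),\rho\}}{r_j(n)}=\frac{s_n\rho^d}{P_n(\rho)}\le f(\rho).
\]

For (ii), suppose that $A_n\balp-\bbet\in R_n^*$. If $r_j(n)\le b_n$, then the whole $j$th side of $U_n$ lies within $2b_n$ of $\beta_j$. If $r_j(n)>b_n$, then this side contains $\beta_j$, and so it contains an arc of length $2b_n$ lying within $2b_n$ of $\beta_j$. Consequently,
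\[
\nu_n(Q(\bbet,2b_n))\ge s_n\prod_{j=1}^d\frac{\min\{r_j(n),b_n\}}{r_j(n)}=\frac{s_nb_n^d}{P_n(b_n)}=b_n^d.
\]
For almost every $\bbet$ this happens for infinitely many $n$, which gives (ii). As $\limsup U_n\subseteq\cT_\balp(\cA,\br)\subseteq[0,1)^d$, the lemma yields
\[
\cH^f\big(\cT_\balp(\cA,\br)\big)=\infty=\cH^f([0,1)^d),
\]
and Theorem \ref{t3} is proved. \qed

\end{document}
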